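\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{construct}[lem]{Construction}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{defn}[lem]{Definition}
\newtheorem{myques}[lem]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{minorthm}{Minor-Closed Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{conjA}[thmA]{Conjecture}

\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\vph{\varphi}
\newcommand\GG{\mathcal{G}}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\smallskip}

\title{Equitably Coloring Large Planar and Minor-Free Graphs}
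\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is \emph{equitable} if its class sizes differ by at most $1$. For a graph to have an equitable $s$-coloring, any $k$ of its vertices must be coverable by $k$ disjoint independent sets of the correct sizes. Cranston and Mahmoud proved that for planar graphs and $s\ge 40$ it is enough to test this condition on the $2$ vertices of largest degree. They conjectured that $40$ can be lowered to $5$. We show that, apart from at most finitely many graphs, the optimal constant is $9$. That is, their characterization holds for all large planar graphs when $s\ge 9$, and it fails for infinitely many planar graphs whenever $3\le s\le 8$. We also give a characterization for every proper minor-closed class. If all graphs in the class are $r$-colorable and $s\ge 5r$, then a large graph in the class has an equitable $s$-coloring if and only if the condition above holds for all $k\le r$.
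\end{abstract}

\section{Introduction}
An \emph{equitable $s$-coloring} of a graph $G$ is a partition of $V(G)$ into $s$ independent sets whose sizes differ by at most $1$. We always write $n$ for $|G|$, so each of these sets has size $\floor{n/s}$ or $\ceil{n/s}$. The subject begins with a theorem of Hajnal and Szemer\'edi.

\begin{thmA}[\cite{HS}]
Every graph with maximum degree less than $s$ has an equitable $s$-coloring.
\end{thmA}

Choi and Sieniawski~\cite{CS} recently proved the Chen--Lih--Wu Conjecture, which determines when $\Delta$ colors suffice. For planar graphs with $\Delta\ge 8$, this was shown earlier by Kostochka, Lin, and Xiang~\cite{KLX}. But a sparse graph usually needs far fewer than $\Delta$ colors. For example, Kostochka, Nakprasit, and Pemmaraju~\cite{KNP} showed that $80$ colors suffice for each planar graph with $\Delta\le n/15$. Some hypothesis is needed, as stars show. With no hypothesis, Kawarabayashi, Yoneda, and Yoneda~\cite{KYY} showed, for $s\ge4$ and $n\ge 3$, that each planar graph has an $s$-coloring with all classes of size at most $\ceil{(n-2)/(s-2)}$, and this bound is sharp.

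So for sparse graphs we seek a condition that is both necessary and sufficient. Let $\alpha_v$ be the maximum size of an independent set that contains the vertex $v$. The model result concerns trees.

\begin{thmA}[Tree Theorem~\cite{chang,CL,MTK}]
For $s\ge 3$, a tree has an equitable $s$-coloring if and only if $\alpha_v\ge\floor{n/s}$ for every vertex $v$.
\end{thmA}

In response to a question of Kierstead, Kostochka, and Xiang~\cite{KKX}, Cranston and Mahmoud~\cite{CM} extended the Tree Theorem to outerplanar graphs when $s\ge 6$. In larger classes, several vertices may compete for the same non-neighbors, so they must be tested together. Let $n_j:=\floor{(n+j)/s}$. The class sizes in an equitable $s$-coloring are $n_0,\ldots,n_{s-1}$. We say that a set of $k$ vertices, with $k\le s$, \emph{can be placed} if it is covered by disjoint independent sets $I_0,\ldots,I_{k-1}$ with $|I_j|=n_j$ for all $j$. If $G$ has an equitable $s$-coloring and $n_0\ge k$, then every set of $k$ vertices can be placed: we take $k$ color classes that cover it, and trim them if needed.

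\begin{thmA}[Planar Theorem~\cite{CM}]
\label{CM-thm}
Let $G$ be planar, and let $w_0,w_1$ be $2$ vertices of largest degree. If $s\ge 40$ and $\{w_0,w_1\}$ can be placed, then $G$ has an equitable $s$-coloring.
\end{thmA}

\begin{conjA}[Cranston and Mahmoud~\cite{CM}]
\label{CM-conj}
Theorem~\ref{CM-thm} holds for all $s\ge 5$.
\end{conjA}

We determine exactly which values of $s$ make this statement true for large graphs.

\begin{mainthm}
Fix $s\ge 9$. Let $G$ be a sufficiently large planar graph, and let $w_0,w_1$ be $2$ vertices of largest degree, with ties broken arbitrarily. Now $G$ has an equitable $s$-coloring if and only if $\{w_0,w_1\}$ can be placed. For each $s\in\{3,\ldots,8\}$, this equivalence fails for infinitely many planar graphs.
\end{mainthm}

So Conjecture~\ref{CM-conj} is false, but only $4$ more colors are needed to repair it for large graphs. The constant arises as $9=4+3+2$. A planar graph is $4$-colorable, the neighbors of an edge induce a $3$-colorable graph, and the common neighbors of its ends induce a $2$-colorable graph. Together these facts give $\alpha_v\ge n/9$ for each vertex $v$ other than $w_0$ and $w_1$ (Lemma~\ref{one-lem}), and the fraction $1/9$ cannot be increased (Construction~\ref{construction}).

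By Theorem~\ref{CM-thm}, the words ``sufficiently large'' matter for the sufficiency only when $s\le 39$. Thus at most finitely many planar graphs violate the Planar Theorem with $9$ in place of $40$. Our proof does not exclude such graphs, and it gives no explicit bound on their order.

\begin{conj}
Theorem~\ref{CM-thm} holds for all $s\ge 9$, with no exceptions.
\end{conj}

Our second result extends the Tree Theorem to large graphs in every proper minor-closed class.

\begin{minorthm}
Let $\GG$ be a minor-closed class in which every graph is $r$-colorable, and fix $s\ge 5r$. A sufficiently large graph in $\GG$ has an equitable $s$-coloring if and only if each set of at most $r$ vertices can be placed.
\end{minorthm}

The closest earlier result is the $d$-Degenerate Theorem of~\cite{CM}. It applies to $d$-degenerate graphs of every order, and it tests only the vertices of largest degree, but it needs $s\ge(2d+5)3^{d-1}$. Cranston and Mahmoud asked whether a polynomial, or even linear, bound is possible. With our test, a linear bound holds for large graphs in minor-closed classes, and it is linear in the chromatic number rather than the degeneracy. The bound is $5(d+1)$ for treewidth $d$, and $O(\sqrt g)$ for Euler genus $g\ge1$. For $K_h$-minor-free graphs it is $O(h\log\log h)$ by~\cite{DP}, and $O(h)$ by the recent preprint~\cite{OAI}.

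\begin{myques}
Does the Minor-Closed Theorem hold for all $s\ge 2r-1$? This would match the bound in the Tree Theorem, and it would give a characterization for large planar graphs when $s\in\{7,8\}$.
\end{myques}

In Section~\ref{minor-sec} we cut a graph into small pieces, state a ``Balancing Lemma'', and deduce the Minor-Closed Theorem. Section~\ref{planar-sec} starts with the construction for $s\le 8$. There we also outline the proof of the Main Theorem, and prove it under the stronger hypothesis that every pair of vertices can be placed. In Section~\ref{balancing-sec} we prove the Balancing Lemma. In Section~\ref{finish-sec} we show that if $\{w_0,w_1\}$ can be placed, then so can every pair.

\section{Minor-Closed Classes}
\label{minor-sec}
Fix a minor-closed class $\GG$ whose members are all $r$-colorable; we may assume that $r\ge 2$. Let $\rho:=r-1$. When proving the Main Theorem, we instead take $\GG$ to be the planar graphs, with $r:=4$ (by the Four Color Theorem~\cite{AH}) and $\rho:=2$. We let $m:=n/s$, which need not be an integer. We write $[k]$ for $\{1,\ldots,k\}$, and $\alpha(S)$ for the independence number of $G[S]$.

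If either of our theorems fails, then it has a sequence of counterexamples with $n\to\infty$. So \emph{throughout, $G$ ranges over a sequence of graphs in $\GG$ with $n\to\infty$.} Vertices and sets may depend on $G$, asymptotic notation refers to this sequence, and assertions are meant for all large $n$. We pass to subsequences freely.

Since $K_{r+1}\notin\GG$, we have the following standard facts. The first is due to Mader~\cite{mader}. The second comes from applying the separator theorem of Alon, Seymour, and Thomas~\cite{AST} recursively, as in~\cite{LT}.

\begin{thmA}[\cite{AST,LT,mader}]
\label{sparse-thm}
There is a constant $\beta$ such that each $n$-vertex graph in $\GG$ has at most $\beta n$ edges and has, for each $K\ge1$, a set of at most $\beta n/\sqrt K$ vertices whose deletion leaves components of order at most $K$.
\end{thmA}

The next lemma provides a set of vertices called \emph{hubs}, and disjoint sets of non-hubs called \emph{pieces}. A vertex that is not a hub and lies in no piece is \emph{loose}. The \emph{attachments} of a set of non-hubs are the hubs that have a neighbor in the set. The contraction argument in the proof is familiar from defective coloring; see~\cite{EKKOS}.

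\begin{lem}
\label{decomp-lem}
After passing to a subsequence, we can choose hubs, pieces, and a set $L$ of loose vertices as follows.
\begin{enumerate}
\item[(a)] The hubs are the vertices with degree above some threshold. Each set of $o(n)$ non-hubs has $o(n)$ neighbors.
\item[(b)] All but $o(n)$ vertices lie in pieces, the largest piece has size $o(n)$, no edge joins distinct pieces, and each piece has at most $\rho$ attachments.
\item[(c)] Some graph $G^*\in\GG$ is formed from $G-L$ by adding edges between hubs, and the attachments of each piece form a clique in $G^*$.
\item[(d)] Each vertex of $L$ has no neighbor in a piece, and has at most $\rho$ neighbors that are hubs or lie in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_i$ be the fraction of vertices that have degree $i$. We pass to a subsequence on which each $f_i$ converges, say to $p_i$. Note that $\sum_i ip_i\le 2\beta$. Let $D$ tend to infinity slowly enough that $\sum_{i\le D}if_i\to\sum_i ip_i$. Let $H$, the set of hubs, consist of the vertices with degree more than $D$; so $|H|=o(n)$. For each fixed $k$, a set of $o(n)$ non-hubs has degree sum at most
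$$k\cdot o(n)+n\sum_{k<i\le D}if_i=n\sum_{i>k}ip_i+o(n).$$
Since $k$ is arbitrary, this proves (a).

Let $K:=\sqrt{n/(|H|+1)}$. So $K\to\infty$ and $K(|H|+1)=o(n)$. By Theorem~\ref{sparse-thm}, we delete $o(n)$ vertices from $G-H$ to leave components of order at most $K$. We will discard $O(|H|)$ of these components, and let the others be the pieces.

First we discard each component with more than $\rho$ attachments; say there are $q$ of these. In the planar case, contracting them gives a bipartite planar graph, so $3q\le 2(q+|H|)$ and $q\le 2|H|$. In the general case, we start with $G[H]$ and treat these components in turn. We use a path through each one to add an edge between $2$ of its attachments that are not yet adjacent. Such a pair exists, since otherwise $G$ has a $K_{r+1}$-minor. The resulting graph on $H$ is a minor of $G$, so $q\le\beta|H|$.

Now start with $G^*:=G$ and $L:=\emptyset$. Suppose that a remaining component $Q$ has attachments $u,u'$ that are nonadjacent in $G^*$. Take a shortest $u,u'$-path with interior in $Q$. We delete its interior from $G^*$, put this interior in $L$, add the edge $uu'$ to $G^*$, and discard $Q$. We repeat this as long as possible. Since $G^*$ is always a minor of $G$, we stop within $\beta|H|$ steps. This proves (b) and (c). For (d), each vertex of $L$ lies in a discarded component. By our choice of a shortest path, it has only $2$ neighbors on its path, and it is adjacent to at most $\rho-2$ other hubs.
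\end{proof}

For the rest of the paper, we fix this decomposition and a proper coloring $c:V(G^*)\to[r]$. We call $c(x)$ the \emph{base color} of $x$. By (c), the attachments of a piece have distinct base colors.

\begin{defn}
\label{pattern-defn}
Fix an integer $t$ and a set $U\subseteq V(G)$; we aim to color $G-U$ with $t$ colors. A \emph{hub coloring} assigns to each hub $h\notin U$ a color $\vph(h)\in[t]$, so that hubs with equal colors have equal base colors, and $\vph(h)=c(h)$ whenever $\vph(h)\le r$. In particular, if for each $i\in[r]$ we split the hubs outside $U$ with base color $i$ into $q_i\ge 1$ (possibly empty) parts, with $\sum_i q_i\le t$, then these parts are the color classes of a hub coloring.

Let $P$ be a piece. Its \emph{classes} are the sets $P_i:=\{x\in P\setminus U: c(x)=i\}$, for $i\in[r]$. For each attachment $h\notin U$, the color $\vph(h)$ is \emph{attached} to $P$, and it \emph{owns} the class $P_{c(h)}$. All other colors are \emph{free} on $P$. A \emph{pattern} for $P$ is an injection $\pi:[r]\to[t]$ such that, for each $i$, the color $\pi(i)$ either is free or owns $P_i$. We say that the color $\pi(i)$ \emph{receives} the vertices of $P_i$. Finally, $N$ denotes the number of vertices outside $U$ that lie in pieces.
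\end{defn}

The following lemma reduces the exact problem to inequalities with room to spare. We prove it in Section~\ref{balancing-sec}.

\begin{lem}[Balancing Lemma]
Fix $t\ge r+\rho+1$ and $\delta>0$, and let $U$ and a hub coloring be given. Suppose that for every ordering of the $t$ colors we can choose a pattern for each piece so that, for all $i\in[t-1]$, the first $i$ colors together receive at least $iN/t+\delta n$ vertices. Now $G-U$ has an equitable $t$-coloring.
\end{lem}

We call $U$ \emph{$k$-removable} if it is the union of $k$ disjoint independent sets whose sizes are $k$ of the terms $n_0,\ldots,n_{s-1}$. In this case we always take $t:=s-k$. So $N=tm+o(n)$, and each equitable $t$-coloring of $G-U$ extends to an equitable $s$-coloring of $G$.

\begin{proof}[Proof of the Minor-Closed Theorem]
We noted above that the condition is necessary, so assume that it holds. Call a hub \emph{major} if the pieces that have it as an attachment contain more than $n/2$ vertices in total. Distinct hubs with the same base color are attachments of disjoint sets of pieces. So the number $k$ of major hubs is at most $r$. By hypothesis, they all lie in some $k$-removable set $U$. Note that $t=s-k\ge 4r$.

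We split the hubs outside $U$ with each base color into as few parts as possible, so that the pieces with an attachment in any one part contain at most $n/2$ vertices. Any $2$ parts together exceed this bound, so each base color needs at most $3$ parts. This gives a hub coloring. Each color is free on pieces that together contain at least $N-n/2\ge \frac32rm-o(n)$ vertices outside $U$.

Fix an ordering of the colors. On each piece $P$, we give the classes, from largest to smallest, to the first $r$ free colors. If $f$ of the first $i$ colors are free on $P$, then they receive at least $|P\setminus U|\cdot\min\{f,r\}/r$ vertices of $P$. We sum this over all pieces, omitting terms $o(n)$. If $i\le r$, then the sum is at least $\frac32im$. If $r<i<\frac32r$, then the first $r$ colors already receive $\frac32rm\ge(i+\frac12)m$ vertices. If $\frac32r\le i\le t-1$, then always $f\ge i-r+1$, so the sum is at least $\min\{tm,4(i-r+1)m\}\ge(i+1)m$. In each case the sum exceeds $iN/t$ by at least $m/2-o(n)$. So we are done by the Balancing Lemma.
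\end{proof}

\section{Planar Graphs}
\label{planar-sec}
We first prove the final statement of the Main Theorem. The obstruction is the vertex with third largest degree.

\begin{construct}
\label{construction}
For each $q\ge 8$, there is a planar graph $G$ of order $18q+1$ such that, for all $s\in\{3,\ldots,8\}$, (i) its $2$ vertices of largest degree can be placed, but (ii) $G$ has no equitable $s$-coloring.
\end{construct}

\begin{proof}
Start with a triangle $w_0w_1w_2$. For $i\in\{0,1\}$, a \emph{gadget of type $i$} is a copy of $K_4$, on vertices $x,x',y,z$, in which $x$ and $x'$ are adjacent to both $w_0$ and $w_1$, and $y$ is adjacent to $w_i$. We add $q$ gadgets of each type. For each $i\in\{0,1\}$, we also add a set $X_i$ of $5q-1$ vertices, each adjacent only to $w_i$ and $w_2$. To embed $G$, first draw all the edges $xx'$ in a row between $w_0$ and $w_1$. In each gadget of type $i$, put $y$ in the face $w_ixx'$, and then put $z$ in the face $xx'y$. Finally, draw $X_i$ alongside the edge $w_iw_2$.

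Now $n=18q+1$, $d(w_0)=d(w_1)=10q+1$, and $d(w_2)=10q$; all other degrees are at most $5$. For each $i\in\{0,1\}$, consider the set consisting of $w_i$, all of $X_{1-i}$, the vertex $z$ of each gadget of type $i$, and the vertex $y$ of each gadget of type $1-i$. These $2$ sets are disjoint and independent, and each has size $7q\ge n_1$. This proves (i). The non-neighbors of $w_2$ induce $2q$ copies of $K_4$. So $\alpha_{w_2}=2q+1<\floor{n/8}$, which proves (ii).
\end{proof}

\subsection{Proof Overview}
From now on $G$ is planar and $s\ge 9$. Each piece has $4$ classes and at most $2$ attachments. For each hub $v$ we define its \emph{share}, which estimates how many vertices can receive the same color as $v$. We call $v$ \emph{dangerous} if its share is at most $m+o(n)$. If no hub is dangerous, then $7$ colors are enough to apply the Balancing Lemma (Lemma~\ref{seven-lem}).

This leaves $2$ colors to spend on dangerous hubs. We have no control over the independent sets that place these hubs, so deleting these sets might make other hubs dangerous. But even after we delete about $2m$ arbitrary vertices, at most $2$ hubs are dangerous (Lemma~\ref{few-lem}). This lets us finish whenever every pair of vertices can be placed (Theorem~\ref{pairs-thm}).

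The dangerous hubs need not be $w_0$ and $w_1$. So in Section~\ref{finish-sec} we show that all other pairs can be placed too. When $s=9$, a single vertex may have almost no room to spare, so this part of the proof needs the most care.

\subsection{Proving the Main Theorem when Every Pair Can Be Placed}
For each piece $P$, we fix $2$ base colors that include the base colors of its attachments. Given $U\subseteq V(G)$, let $A$ and $A'$ be the classes of $P$ with these base colors, and let $B$ and $B'$ be its other classes. Let
$$p:=|P\setminus U|\qquad\mbox{and}\qquad \kappa:=\tfrac12\max\{|A|,\,|A'|,\,|B|+|B'|\}.$$
The \emph{share on $P$} of a hub $v$ is $\min\{|P_{c(v)}|,\kappa\}$ if $v$ is an attachment of $P$, and is $\kappa$ otherwise. Let $\sigma_U(v)$ be the sum of the shares of $v$ on all pieces; we allow $v\in U$. The hub $v$ is \emph{$U$-dangerous} if $\sigma_U(v)\le m+o(n)$. Enlarging $U$ never increases a share. So a $U$-dangerous hub is also $U'$-dangerous whenever $U\subseteq U'$.

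\begin{lem}
\label{few-lem}
If $|U|\le 2m+O(1)$, then at most $2$ hubs are $U$-dangerous.
\end{lem}

\begin{proof}
On each piece, the shares of any $3$ distinct hubs sum to at least $\kappa+\min\{|A|,\kappa\}+\min\{|A'|,\kappa\}$. This is at least $(|B|+|B'|)/2+|A|/2+|A'|/2=p/2$. So their values of $\sigma_U$ sum to at least $N/2\ge 3.5m-o(n)$.
\end{proof}

\begin{lem}
\label{seven-lem}
Let $U$ be $k$-removable, with $k\le 2$. If $G$ has no equitable $s$-coloring, then some hub outside $U$ is $U$-dangerous.
\end{lem}

\begin{proof}
Suppose not. After passing to a subsequence, there is $\epsilon>0$ such that $\sigma_U(v)\ge N/t+\epsilon n$ for all hubs $v\notin U$; we assume that $\epsilon\le 1/20$. Here $t=s-k\ge 7=r+\rho+1$. We will verify the hypothesis of the Balancing Lemma.

The \emph{share on $P$} of a color is $\kappa$ if the color is free, and is $\min\{|P_i|,\kappa\}$ if it owns $P_i$. Let $C:=\sum_P(\kappa-p/t)$. Since $p\le 6\kappa$, we have $N/42\le C\le n$.

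\begin{clm}
\label{hub-clm}
There is a hub coloring in which the shares of each color sum to at least $N/t+\epsilon C$.
\end{clm}

\begin{clmproof}
Define the \emph{load} of a hub $v\notin U$ to be $\sum_P\kappa-\sigma_U(v)$, and let $C':=(1-\epsilon)C$. Since $\sum_P\kappa=N/t+C$, each load is at most $C'$. It suffices to find a hub coloring in which each color class has total load at most $C'$.

A piece contributes load only to its attachments. These contributions are at most $\lambda:=\max\{\kappa-|A|,0\}$ and $\lambda':=\max\{\kappa-|A'|,0\}$; say $\lambda\le\lambda'$. If $\lambda>0$, then $p\le 4\kappa-\lambda-\lambda'$, so $7\kappa-p\ge 3\kappa+\lambda+\lambda'$. If $\lambda=0<\lambda'$, then $p\le 5\kappa-\lambda'$, so $7\kappa-p\ge 2\kappa+\lambda'$. Since $\lambda'\le\kappa$, in every case
$$7(\kappa-p/t)\ge 7\kappa-p\ge\max\{\tfrac52(\lambda+\lambda'),\,3\lambda'\}.$$
So all hubs together have load at most $\frac{14}5C<3C'$. Also, the hubs with any one base color have load at most $\frac73C<\frac52C'$.

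Split the hubs outside $U$ with base color $i$ into parts with load at most $C'$, using the minimum number $q_i\ge 1$ of parts. If $q_i\ge 2$, then any $2$ parts together have load more than $C'$, so these hubs have load more than $q_iC'/2$. Hence each $q_i$ is at most $4$, and those $q_i$ that exceed $1$ sum to at most $5$. Thus $\sum_{i=1}^4q_i\le 7\le t$.
\end{clmproof}

\begin{clm}
\label{pattern-clm}
For each ordering of the colors, each piece has a pattern as follows. For $i\in[2]$, the first $i$ colors receive at least the sum of their shares. The first $3$, $4$, $5$, and $6$ colors receive at least $p/2$, $3p/5$, $3p/4$, and $p$ vertices, respectively.
\end{clm}

\begin{clmproof}
First suppose that $2\kappa=|B|+|B'|$. We use only the first $4$ colors. Each attached color among them receives the class that it owns. At least $2$ of them are free, and the free ones receive the other classes, from largest to smallest. These classes include $B$ and $B'$. So the first free color receives at least $\kappa$ vertices, and the first $2$ free colors receive at least $2\kappa$. This handles $i\in[2]$. The fourth color receives either a class that it owns, of size at most $|B|+|B'|$, or a class no larger than that of the first free color. So it receives at most $p/2$ vertices, and the remaining bounds follow.

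Otherwise, by symmetry, $2\kappa=|A|$. List the classes from largest to smallest, starting with $A$. We treat the colors in order. A free color receives the first unused class in the list, if any. An attached color receives the class that it owns, if that class is unused. If the first color owns $A'$, then it receives $A'$ and the second color receives $A$. Otherwise the first color receives $A$. Since each share is at most $\kappa$, this handles $i\in[2]$.

Among the first $3$ colors, either at least $2$ are free, or one is free and one owns $A'$. So they receive at least $|A|+|A'|\ge p/2$ vertices. For $i\in\{4,5,6\}$, the first $i$ colors receive the $i-2$ largest classes. This handles $i\in\{5,6\}$. For $i=4$, let $b$ be the size of the second largest class. The $2$ smallest classes have total size at most $\min\{|A|,2b\}\le\frac23(|A|+b)$. So $|A|+b\ge 3p/5$.
\end{clmproof}

Take the hub coloring from Claim~\ref{hub-clm} and the patterns from Claim~\ref{pattern-clm}. For $i\in[2]$, the first $i$ colors receive at least $iN/t+\epsilon N/42$ vertices. For $3\le i\le t-1$, we use that $\frac12>\frac37$, $\frac35>\frac47$, $\frac34>\frac57$, and $1>\frac{t-1}t$. Since $N=tm+o(n)$, the Balancing Lemma applies for some $\delta>0$. So $G$ has an equitable $s$-coloring, a contradiction.
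\end{proof}

\begin{thm}
\label{pairs-thm}
Fix $s\ge 9$, and let $G$ be a sufficiently large planar graph. If every pair of vertices can be placed, then $G$ has an equitable $s$-coloring.
\end{thm}

\begin{proof}
Suppose not. We apply Lemma~\ref{seven-lem} four times. First, some hub $v_1$ is $\emptyset$-dangerous. By hypothesis, $v_1$ lies in an independent set $J$ of size $n_0$. Second, some hub $v_2\notin J$ is $J$-dangerous. Let $I$ and $I'$ be independent sets that place $\{v_1,v_2\}$, with $v_1\in I$.

Third, some hub $v_3\notin I$ is $I$-dangerous. Now $v_1,v_2,v_3$ are all $(I\cup J)$-dangerous, and $v_1\notin\{v_2,v_3\}$. So $v_3=v_2$, by Lemma~\ref{few-lem}; that is, $v_2$ is $I$-dangerous. Fourth, some hub $v_4\notin I\cup I'$ is $(I\cup I')$-dangerous. But now $v_1,v_2,v_4$ are distinct and are all $(I\cup I')$-dangerous, which contradicts Lemma~\ref{few-lem}.
\end{proof}

\section{The Balancing Lemma}
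\label{balancing-sec}
In this section we return to a general class $\GG$. The proof has $3$ steps. We show that any choice of patterns extends to a coloring of $G-U$, after we alter $o(n)$ vertices. We then choose patterns at random so that the color classes have nearly equal sizes, and so that many vertices have a choice of $2$ colors. Finally, we use these vertices to make the sizes exact. The first step uses a spare color to permute colors gradually. This idea is well known from precoloring extension~\cite{albertson}, and it is used to balance colorings in the proof of the Bandwidth Theorem~\cite{BST}.

\begin{proof}[Proof of the Balancing Lemma]
The \emph{pattern graph} of a piece has its patterns as vertices, with $2$ patterns adjacent if they differ on exactly one element of $[r]$. It has at most $T:=t^r$ vertices and at most $T^2$ edges. By the definition of a hub coloring, the identity map is a pattern. We will use the following observation:
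\begin{equation}
\label{compatible}
\mbox{if $\pi$ and $\pi'$ are equal or adjacent, and $i\ne j$, then $\pi(i)\ne\pi'(j)$.}
\end{equation}
This holds because $\pi$ and $\pi'$ are injections that agree on at least one of $i$ and $j$.

\begin{clm}
\label{connected-clm}
Each pattern graph is connected, and has at least one edge.
\end{clm}

\begin{clmproof}
At least $t-\rho\ge r+1$ colors are free, so each pattern leaves some free color unused. Thus we can move the classes, one at a time, until only free colors are used. Any $2$ patterns that use only free colors are joined as follows. For each class in turn that is not yet on its target color, we move the class occupying that color (if any) to an unused free color, and then move the class to its target.
\end{clmproof}

For each non-hub $x$, let $\ell(x)$ be the length of a shortest path of non-hubs from $x$ to a loose vertex; if there is no such path, then $\ell(x):=\infty$. Call $x$ \emph{deep} if $\ell(x)>T$. Applying Lemma~\ref{decomp-lem}(a) $T$ times shows that all but $o(n)$ vertices are deep.

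\begin{clm}
\label{extend-clm}
For each piece, choose patterns $\pi$ and $\pi'$ that are equal or adjacent. We can color the vertices of $G-U$ that are not deep so that we get a proper $t$-coloring of $G-U$ whenever each deep vertex $x$ is given either of the colors $\pi(c(x))$ and $\pi'(c(x))$.
\end{clm}

\begin{clmproof}
We color the hubs by $\vph$, and color the loose vertices outside $L$ by $c$. This is proper, by the definition of a hub coloring. By Lemma~\ref{decomp-lem}(d), we can color $L$ greedily from the $t-r\ge\rho+1$ colors in $[t]\setminus[r]$.

For each piece, Claim~\ref{connected-clm} gives patterns $\pi_0,\ldots,\pi_T$, where $\pi_0$ is the identity, $\pi_T=\pi$, and consecutive patterns are equal or adjacent. We give each vertex $x$ of the piece that is not deep the color $\pi_{\ell(x)}(c(x))$. This rule agrees with the colors on the loose neighbors of the piece. Adjacent non-hubs outside $L$ have distinct base colors, and their values of $\ell$ are equal or differ by $1$. So they get distinct colors, by~\eqref{compatible}. Finally, if a vertex $x$ in a piece is adjacent to a hub $h\notin U$, then $c(x)\ne c(h)$. So no pattern gives $x$ the color $\vph(h)$.
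\end{clmproof}

In the setting of Claim~\ref{extend-clm}, a deep vertex outside $U$ is \emph{flexible} if its $2$ allowed colors are distinct. The \emph{count vector} of a choice of patterns is the vector in $\mathbb{R}^t$ that records how many vertices each color receives. When we choose a pair $\pi,\pi'$ for each piece, we average the $2$ count vectors. Let $\mathbf u:=(N/t,\ldots,N/t)$.

\begin{clm}
\label{random-clm}
For some constant $\gamma>0$, we can choose the pairs $\pi,\pi'$ as follows. The count vector is within $o(n)$ of $\mathbf u$. Also, for each nonempty $S\subsetneq[t]$, at least $\gamma n$ flexible vertices have exactly one allowed color in $S$.
\end{clm}

\begin{clmproof}
Let $\Pi$ be the convex hull of the count vectors of all choices of patterns. Let $\mathbf y$ be the expected count vector when each piece chooses a uniformly random edge of its pattern graph, and let $\mathbf x:=\mathbf u+\delta(\mathbf u-\mathbf y)$. We first show that $\mathbf x\in\Pi$. Fix $\mathbf a\in\mathbb{R}^t$, and order the colors so that $a_1\ge\cdots\ge a_t$. Let $\mathbf z$ be the count vector that the hypothesis provides for this ordering. Summation by parts gives
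$$\mathbf a\cdot(\mathbf z-\mathbf u)=\sum_{i=1}^{t-1}(a_i-a_{i+1})\Big(\sum_{j=1}^i z_j-\frac{iN}t\Big)\ge\delta n(a_1-a_t)\ge \delta\,\mathbf a\cdot(\mathbf u-\mathbf y)=\mathbf a\cdot(\mathbf x-\mathbf u).$$
The second inequality holds because $\mathbf u$ and $\mathbf y$ are nonnegative, each with sum $N\le n$. So no hyperplane separates $\mathbf x$ from $\Pi$, and $\mathbf x\in\Pi$. Hence each piece has a probability distribution on its patterns such that the expected count vector is $\mathbf x$.

Let $\eta:=\delta/(1+\delta)$. Each piece now acts independently. With probability $1-\eta$, it draws a single pattern $\pi=\pi'$ from this distribution. With probability $\eta$, it takes a uniformly random edge $\pi\pi'$. The expected count vector is $(1-\eta)\mathbf x+\eta\mathbf y=\mathbf u$.

Fix $S$. We apply the hypothesis to an ordering with $S$ first, and to one with $S$ last. The numbers of vertices that $S$ receives in these $2$ choices differ by at least $2\delta n$. So the classes that have a color in $S$ in the first choice, but not in the second, have total size at least $2\delta n$. By Claim~\ref{connected-clm}, each such class is moved between $S$ and $[t]\setminus S$ by some edge of its pattern graph. This edge is chosen with probability at least $\eta/T^2$. So the expected number of flexible vertices with exactly one allowed color in $S$ is at least $2\delta\eta n/T^2-o(n)$.

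We have considered a bounded number of random variables. Each is a sum of independent terms, one for each piece $P$, with that term between $0$ and $|P|$. So each has variance at most $\sum_P|P|^2=o(n^2)$. By Chebyshev's Inequality, in some outcome they are all within $o(n)$ of their expectations. Thus we can take $\gamma:=\delta\eta/T^2$.
\end{clmproof}

Choose pairs by Claim~\ref{random-clm}, and color $G-U$ by Claim~\ref{extend-clm}. For each pair of colors, we split the flexible vertices with these allowed colors as evenly as possible between them. Now each color is used $N/t+o(n)$ times, which is within $o(n)$ of its target in an equitable coloring.

Form a graph on $[t]$ by joining $2$ colors if they are the allowed colors of at least $\gamma n/t^2$ flexible vertices. By Claim~\ref{random-clm}, this graph is connected. While some color is above its target, we take a path from it to a color that is below its target, and recolor one flexible vertex along each edge of the path. We finish after $o(n)$ steps, so we never run out of flexible vertices.
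\end{proof}

\section{Proving the Main Theorem}
\label{finish-sec}
Again $G$ is planar and $s\ge 9$. By Theorem~\ref{pairs-thm}, it remains to show that if $\{w_0,w_1\}$ can be placed, then so can every pair. We use the next observation many times.

\begin{prop}
\label{432-prop}
Let $S$ be a set of vertices in a planar graph.
\begin{enumerate}
\item[(a)] Always $|S|\le 4\alpha(S)$.
\item[(b)] If some connected subgraph disjoint from $S$ contains a neighbor of every vertex of $S$, then $|S|\le 3\alpha(S)$.
\item[(c)] If every vertex of $S$ is adjacent to both ends of some fixed edge, then $|S|\le 2\alpha(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from the Four Color Theorem. In (b), contracting the connected subgraph shows that $S$ induces an outerplanar graph, which is $3$-colorable. In (c), a cycle within $S$ would give a $K_5$-minor, so $S$ induces a forest.
\end{proof}

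\subsection{Placing One Vertex}
The next lemma is exact, and it holds for graphs of every order.

\begin{lem}
\label{one-lem}
If $G$ is planar and $v\notin\{w_0,w_1\}$, then $\alpha_v\ge n/9$.
\end{lem}

\begin{proof}
Let $Q:=V(G)\setminus(N[v]\cup\{w_0,w_1\})$, and let $a:=\alpha(Q)$. So $\alpha_v\ge a+1$ and $n\le |Q|+d(v)+3\le 4a+d(v)+3$. Thus it suffices to show that $d(v)\le 5a+6$. Let $Q_i:=Q\cap N(w_i)$. If some $w_i$ has no neighbor in $N[v]$, then $d(v)\le d(w_i)\le |Q_i|+1\le 3a+1$, and we are done.

Otherwise $G-Q$ has a $w_0,w_1$-path. So $G[Q\cup\{w_0,w_1\}]+w_0w_1$ is planar, and Proposition~\ref{432-prop} gives
$$|Q_0|+|Q_1|=|Q_0\cup Q_1|+|Q_0\cap Q_1|\le 3a+2a.$$
Since $G$ contains no $K_{3,3}$, at most $2$ vertices of $N(v)$ are adjacent to both $w_0$ and $w_1$. Also, each $w_i$ has at most $2$ neighbors outside $Q\cup N(v)$. Hence $2d(v)\le d(w_0)+d(w_1)\le 5a+(d(v)+2)+4$, as needed.
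\end{proof}

\subsection{Placing Two Vertices}

\begin{lem}
\label{two-lem}
Fix $s\ge 9$, and let $G$ be a sufficiently large planar graph. If $\{w_0,w_1\}$ can be placed, then every pair of vertices can be placed.
\end{lem}

\begin{proof}
Suppose that $\{v,v'\}$ cannot be placed. By symmetry, $v\notin\{w_0,w_1\}$. Choose $w\in\{w_0,w_1\}\setminus\{v'\}$; so $d(w)\ge d(v)$. By the hypothesis and Lemma~\ref{one-lem}, each vertex lies in an independent set of size $n_0$. The vertices outside such a set contain an independent set of size at least $2m$. It follows that no independent set of size at least $n_0$ contains both $v$ and $v'$, and that neither $v$ nor $v'$ has degree $o(n)$. So $v$, $v'$, and $w$ are all hubs, by Lemma~\ref{decomp-lem}(a).

For each piece $P$, let
$$F:=P\setminus N(v),\qquad F':=P\setminus N(v'),\qquad W:=P\cap N(w),\qquad \mu:=|F|+|W|.$$
Since all but $o(n)$ vertices lie in pieces,
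\begin{equation}
\label{weight}
\sum_P\mu\ge n-d(v)+d(w)-o(n)\ge 9m-o(n).
\end{equation}
Call $P$ \emph{near} if $v$ is one of its attachments, and \emph{far} otherwise. If $P$ is far, then $F=P$. If $P$ is near, then $v'$ and $w$ are not both attachments, so $W\subseteq F'$. We take classes with $U=\emptyset$. Note that $W$ is disjoint from the class $P_{c(w)}$.

The attachments of $P$ form a clique in the planar graph $G^*$, so we can apply Proposition~\ref{432-prop} there. For distinct hubs $h$ and $h'$, part (b) applies to each subset of $P\cap(N(h)\cup N(h'))$, and part (c) applies to each subset of $P\cap N(h)\cap N(h')$. Below we use these bounds without comment.

A \emph{split} of $P$ is a pair $(J,J')$ of disjoint independent sets with $J\subseteq F$ and $J'\subseteq F'$. If we choose a split of each piece, then the union of the sets $J$ is independent and has no neighbor of $v$; likewise for the sets $J'$ and $v'$. We now construct $3$ splits of each piece. The first is a compromise, the second favors $v$, and the third favors $v'$.

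\begin{clm}
\label{middle-clm}
Each piece has a split with $\mu\le 5|J|+3|J'|$ and $\mu\le 6|J|+2|J'|$.
\end{clm}

\begin{clmproof}
Suppose that $P$ is far. If $v'$ is an attachment, then let $J':=P_{c(v')}$; otherwise let $J'$ be any class other than $P_{c(w)}$. Let $J$ be the largest of the other $3$ classes. Now $W$ meets at most $2$ of these $3$ classes, since if $W\ne\emptyset$, then $w$ is an attachment and $J'$ does not have base color $c(w)$. So $\mu\le(|J'|+3|J|)+(|J'|+2|J|)$, which implies both bounds.

Suppose that $P$ is near. Let $J$ be the largest of the sets $P_i\cap F$, and let $J'$ be the largest of the sets $(P_i\cap F')\setminus J$. So $|F|\le 4|J|$. Since $W\subseteq F'$ and $W$ meets at most $3$ classes, $|W|\le|J|+3|J'|$. If $W\ne\emptyset$, then $c(v)\ne c(w)$, so one of these $3$ classes is $P_{c(v)}$. This class lies in $F$, so it has size at most $|J|$. Thus also $|W|\le 2|J|+2|J'|$.
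\end{clmproof}

Let $I$ be a maximum independent set in $G-N[v]$. Let $I'$ be a maximum independent set in $G-N[v']$, chosen to contain as many neighbors of $v$ as possible. Each of $I\cup\{v\}$ and $I'\cup\{v'\}$ has size at least $n_0$, so $v'\notin I$ and $v\notin I'$. For each piece, let
$$a:=\alpha(F),\qquad a':=\alpha(F'),\qquad g:=\alpha(F\setminus I'),\qquad g':=\alpha(F'\setminus I).$$
No edge joins distinct pieces, so $|I|\ge\sum_Pa$ and $|I'|\ge\sum_Pa'$. Hence
\begin{equation}
\label{nearly-max}
\sum_P(a-|I\cap P|)=o(n)\qquad\mbox{and}\qquad\sum_P(a'-|I'\cap P|)=o(n),
\end{equation}
and all terms in these sums are nonnegative. The point of the next $2$ claims is that in each of them the coefficients sum to less than $9$.

\begin{clm}
\label{first-clm}
Each piece satisfies $\mu\le\frac{27}4a+\frac{17}8g'$.
\end{clm}

\begin{clmproof}
Suppose that $P$ is near. The set $W\setminus F$ consists of common neighbors of $v$ and $w$, and it lies in $F'\setminus I$. So
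\begin{align*}
\mu&=|F|+|W\cap F|+|W\setminus F|\le 4a+3a+2g',\\
\mu&=|F|+|W\cap I|+|W\setminus I|\le 4a+a+3g'.
\end{align*}
We average these bounds with weights $\frac78$ and $\frac18$.

Suppose that $P$ is far. Clearly $\mu=|P|+|W|\le 7a$. At most $3a$ vertices of $P$ are adjacent to $v'$ or $w$, so $|P|\le 3a+|(I\cap P)\setminus W|+4g'$. At most $2a$ are adjacent to both, so $|W|\le 2a+|I\cap W|+3g'$. Adding gives $\mu\le 6a+7g'$. We average these $2$ bounds on $\mu$ with weights $\frac34$ and $\frac14$.
\end{clmproof}

Let $e$ be the number of vertices of $P$ that have a loose neighbor. By Lemma~\ref{decomp-lem}(a), $\sum_Pe=o(n)$.

\begin{clm}
\label{second-clm}
Each piece satisfies $\mu\le\frac{16}3g+\frac{18}5a'+e$.
\end{clm}

\begin{clmproof}
Suppose that $P$ is near. Now $|F|\le 4g+a'$ and $|W|\le 3a'$, so $\mu\le 4g+4a'$. We will show that also $\mu\le 7g+3a'+e$. Averaging with weights $\frac35$ and $\frac25$ then gives the claim. Let $X:=W\setminus F$. If $X=\emptyset$, then $\mu\le(4g+a')+(3g+a')$. If $w\in I'$, then $I'$ is disjoint from $W$, so $\mu=|F|+|W\cap F|+|X|\le(4g+a')+3g+2a'$.

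So assume that $X\ne\emptyset$ and $w\notin I'$. Now the attachments of $P$ are $v$ and $w$, and neither is in $I'$. Let $k:=|I'\cap F|$ and $k':=|(I'\cap P)\setminus F|$. Consider a vertex $x\in X\setminus I'$ that has no loose neighbor; all of its neighbors in $I'$ lie in $P$. Since $x\in F'\cap N(v)$, our choice of $I'$ implies that $x$ has a neighbor in $(I'\cap P)\setminus F$ or has at least $2$ neighbors in $I'\cap F$. Otherwise we could add $x$ to $I'$, or exchange it for its only neighbor in $I'$. Since $G$ contains no $K_{3,3}$, each vertex of $P$ has at most $2$ neighbors in $X$. Thus $|X|\le 3k'+k+e$, and
$$\mu=|F|+|W\cap F|+|X|\le(4g+k)+(3g+k)+(3k'+k+e)\le 7g+3a'+e.$$

Suppose instead that $P$ is far. Consider the class $J'$ from the proof of Claim~\ref{middle-clm}. It has size at most $a'$, and each other class has at most $g$ vertices outside $I'$. So $|P|\le 3g+2a'$ and $|W|\le 2g+2a'$, which gives $\mu\le 5g+4a'$.

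For a second bound, let $Y:=I'\cap W$. Let $O$ be the set of vertices in $P\setminus Y$ that have a neighbor in $Y\cup\{v',w\}$. The set $O$ is disjoint from $I'$. Also, $Y$ together with those of $v'$ and $w$ that are attachments induces a connected subgraph of $G^*$ (if this subgraph is empty, then so is $O$). So $|O|\le 3g$, by Proposition~\ref{432-prop}(b). The set $P\setminus(O\cup Y)$ lies in $F'$ and has no neighbor in $Y$, so its independence number is at most $a'-|Y|$. Thus $|P|\le 3g+|Y|+4(a'-|Y|)$. We also have $|P|\le 4g+a'$. Averaging with weights $\frac13$ and $\frac23$ gives $|P|\le\frac{11}3g+2a'-|Y|$. Since $|W|\le 3g+|Y|$, we get $\mu\le\frac{20}3g+2a'$. Finally, we average our $2$ bounds on $\mu$ with weights $\frac45$ and $\frac15$.
\end{clmproof}

The \emph{first split} of a piece is the one from Claim~\ref{middle-clm}. In the \emph{second split}, $J:=I\cap P$ and $J'$ is a maximum independent set in $F'\setminus I$. In the \emph{third split}, $J':=I'\cap P$ and $J$ is a maximum independent set in $F\setminus I'$. Given a split of each piece, let $j:=\sum_P|J|$ and $j':=\sum_P|J'|$. Since $\{v,v'\}$ cannot be placed, we never have both $j\ge1.005m$ and $j'\ge1.005m$.

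If every piece uses its first or second split, then \eqref{weight}, \eqref{nearly-max}, and Claims~\ref{middle-clm} and~\ref{first-clm} give $\frac{27}4j+\frac{17}8j'\ge 9m-o(n)$. So in this case
\begin{equation}
\label{first-imp}
j\le 1.01m\quad\mbox{implies}\quad j'\ge 1.005m.
\end{equation}
Similarly, if every piece uses its first or third split, then Claims~\ref{middle-clm} and~\ref{second-clm} give $\frac{16}3j+\frac{18}5j'\ge 9m-o(n)$. So in this case
\begin{equation}
\label{second-imp}
j'\le 1.01m\quad\mbox{implies}\quad j\ge 1.005m.
\end{equation}

Start with the first split of every piece, and suppose that $j<1.005m$. We change the pieces, one at a time, to their second splits. Each step changes $j$ by $o(n)$, and by~\eqref{first-imp} we never have $1.005m\le j\le 1.01m$. So at the end we still have $j<1.005m$, and thus $j'\ge 1.005m$. But now $I\cup\{v\}$ and $\{v'\}\cup\bigcup_PJ'$ are disjoint independent sets, of sizes at least $n_0$ and $n_1$. Trimming them places $\{v,v'\}$, a contradiction.

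So the first splits instead give $j'<1.005m$. Now we change the pieces to their third splits, and argue in the same way using~\eqref{second-imp}. At the end, $I'\cup\{v'\}$ and $\{v\}\cup\bigcup_PJ$ are disjoint independent sets, of sizes at least $n_0$ and $n_1$. This is again a contradiction.
\end{proof}

Lemma~\ref{two-lem} and Theorem~\ref{pairs-thm} prove the Main Theorem when $s\ge 9$, and Construction~\ref{construction} proves its final statement.

\end{document}
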